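\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\Adm}{{\rm Adm}}
\newcommand{\ti}{\tilde}

\begin{document}

\title[Local models and torus fixed points]{Local models for ramified unitary groups\\ and torus fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\sc Contents}
\medskip

\noindent Introduction\\
\S 1. Local models and affine flag varieties\\
\S 2. Demazure operators; the class of the admissible locus\\
\S 3. Fixed points of the generic fiber; the class of the special fiber\\
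\S 4. Special parahorics\\
\S 5. The structure of local models

\section*{Introduction}

The singularities in the reduction of a Shimura variety with parahoric level structure are governed by a local model, a projective scheme over a discrete valuation ring whose generic fiber is a flag variety. Following G\"ortz [G\"o], one embeds its special fiber in an affine flag variety. The problem is then to decide which Schubert varieties occur in the special fiber, and whether it is reduced.

For ramified unitary groups the naive local models of [RZ] are in general not flat [P]. Pappas and Rapoport [PR2] therefore studied the flat closure of the generic fiber. Their main theorem says that its special fiber contains the union of Schubert varieties indexed by the $\mu$-admissible set, and that the two schemes are equal if the coherence conjecture of [PR1] holds.

Zhu [Z] proved that conjecture, in a corrected form, and so made the theorem unconditional. He passes to an analogous family in equal characteristic. He finds the support of its special fiber by means of $\ell$-adic nearby cycles, and proves reducedness by constructing a Frobenius splitting of a Beilinson--Drinfeld Schubert variety. A comparison of line bundles leads back to mixed characteristic. Gleason and Louren\c co [GL] simplified the proof of reducedness by showing that the family is unibranch; their argument takes the calculation of the support by nearby cycles as an input. For unitary groups the support can also be obtained from the combinatorial analysis of Smithling [Sm1, Sm2].

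In the present paper we give a short direct proof of the unconditional theorem. To state it, let $F/F_0$ be a ramified quadratic extension of complete discretely valued fields with perfect residue field of characteristic $p>2$. Consider the split hermitian space of dimension $n\geq 3$ over $F$, and a signature $(r,s)$ with $r+s=n$ and $s\leq r$. Put $m=[n/2]$. Throughout, $I$ denotes a non-empty subset of $\{0,\ldots,m\}$ such that, for $n$ even, $m-1\in I$ implies $m\in I$. These subsets index the conjugacy classes of parahoric subgroups. Let $\bar M_I$ be the geometric special fiber of the local model $M^{\rm loc}_I$. It is a closed subscheme of a partial affine flag variety $\Fl_I$, and so is the admissible locus $\A^I(\mu)$, where $\mu=\mu_{r,s}$.

\begin{thm}\label{thmA}
For every $I$ one has $\bar M_I=\A^I(\mu)$ as closed subschemes of $\Fl_I$. In particular, $\bar M_I$ is reduced, and each of its irreducible components is normal, Frobenius split, and has rational singularities.
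\end{thm}

This is Theorem 0.1 of [PR2], in its form for all $I$ (Theorem 4.1 of loc.~cit.), with the coherence hypothesis removed. We deduce it from the following case, which is Theorem 0.2 of [PR2] and which we also prove anew.

\begin{thm}\label{thmB}
Put $I_0=\{0\}$ for $n$ odd and $I_0=\{m\}$ for $n$ even. Then the scheme $\bar M_{I_0}$ is a single Schubert variety, and it equals $\A^{I_0}(\mu)$.
\end{thm}

Let us explain the deduction. Let $T$ be a maximal split torus of the special unitary group. The localized $T$-equivariant Grothendieck group of the full affine flag variety is a twisted group algebra $\HH$ of the Iwahori--Weyl group. It contains a Demazure operator $D_\sigma$ for each simple affine reflection $\sigma$. We make three observations.
\begin{itemize}
\item[a)] The class of $\A(\mu)$ commutes with all $D_\sigma$, because the admissible set is the Bruhat closure of a conjugacy class.
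\item[b)] The class of the special fiber at Iwahori level is central in $\HH$. One sees this by specializing the fixed point formula on the generic fiber, which is a Grassmannian.
\item[c)] An element of $\HH$ which commutes with all $D_\sigma$ is determined by its direct image in $\Fl_{I_0}$.
\end{itemize}
By Theorem \ref{thmB} the two classes are therefore equal. Since one scheme contains the other, the schemes are equal. Thus the support and the reducedness are obtained together. We need no nearby cycles, no auxiliary family in equal characteristic, no comparison of line bundles, and no description of the admissible set beyond its definition.

Besides the constructions needed to state the theorem, we use two general results. One is the localization theorem for torus actions in $K$-theory. The other is the structure theorem of [PR1] for affine Schubert varieties, recalled as Theorem \ref{schubert}. The latter makes no reference to local models, and it is equally an input to [PR2], [Z] and [GL]. As in those papers, it gives the singularities of the components once the special fiber has been identified. We neither use nor prove the general coherence conjecture.

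Several of our ideas have earlier sources. The algebra $\HH$ is that of Kostant and Kumar [KK], taken without loop rotation as in the work of Peterson and in [LSS]. Observation b) is a coherent analogue of Gaitsgory's theorem on the centrality of nearby cycles [Ga], which also underlies [Z]. The combinatorial content of a) is the known fact that the sum over the admissible set is central in the $0$-Hecke algebra; this goes back to work of Vign\'eras, see [Ol], [He], [C]. Observation c) is akin to Peterson's isomorphism [LSS] and to the description of the center of the affine nil-Coxeter algebra in [La], \S 9, comp.~also [BL]. Our contribution is to combine these ideas into a proof of Theorem \ref{thmA}. For Theorem \ref{thmB} we keep the strategy of [PR2], which rests on Hironaka's lemma (see also [Ar], [Ri]), but we replace the theory of nilpotent orbits of symmetric pairs by a dimension count. The vector bundles in this count are close relatives of the Kempf resolutions used in [Lu].

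The paper is arranged as follows. In \S 1 we fix the setting. Observations a) and c) are proved in \S 2, and observation b) in \S 3. In \S 4 we prove Theorem \ref{thmB}. In \S 5 we prove Theorem \ref{thmA} and illustrate the argument for Picard surfaces.

\section{Local models and affine flag varieties}

We recall the setting of [PR2], \S\S 1.2, 1.5, 3.2, 3.3.

\subsection{Local models}\label{models}
Let $\pi$ be a uniformizer of $F$ with $\pi^2\in F_0$. Put $i^*=n+1-i$. Let $V=F^n$, with the hermitian form $\phi(e_i,e_j)=\delta_{i^*j}$. The alternating form $\langle x,y\rangle=\frac12{\rm Tr}_{F/F_0}(\pi^{-1}\phi(x,y))$ satisfies $\langle \pi x,y\rangle=-\langle x,\pi y\rangle$. Define lattices by
$$
\Lambda_j={\rm span}_{\O_F}\{\pi^{-1}e_1,\ldots,\pi^{-1}e_j,e_{j+1},\ldots,e_n\}\quad(0\leq j<n)
$$
and by $\Lambda_{j-n}=\pi\Lambda_j$ for all $j\in\Z$. Then $\Lambda_{-j}$ is the dual of $\Lambda_j$ for $\langle\ ,\ \rangle$.

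Let $L$ be the completion of the maximal unramified extension of $F$, with ring of integers $\O$ and residue field $k$. We write $\varpi$ for $\pi$ regarded as a scalar in $\O$, and we keep the letter $\pi$ for the operator on $V$. Over $\O$, the naive local model $M_I^{\rm naive}$ classifies families of $\pi$-stable subbundles of rank $n$,
$$
\F_j\subset\Lambda_j\otimes_{\O_{F_0}}\O_S\ ,\qquad j\in\pm I+n\Z\ .
$$
They are required to be compatible with the inclusions $\Lambda_j\subset\Lambda_{j'}$ and the isomorphisms $\pi:\Lambda_j\to\Lambda_{j-n}$, and to satisfy
$$
\F_{-j}=\F_j^\perp\ ,\qquad \det(z-\pi\mid\F_j)=(z-\varpi)^s(z+\varpi)^r\ .
$$
Let $X$ be the generic fiber of $M_I^{\rm naive}$ and let $M_I$ be its scheme-theoretic closure. Closure commutes with flat base change. Hence $M_I$ is the base change to $\O$ of the local model $M^{\rm loc}_I$ of [PR2], and $\bar M_I=M_I\otimes_\O k$.

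The space $V\otimes_{F_0}L$ is the sum of the eigenspaces $V^\pm$ of $\pi$ for the eigenvalues $\pm\varpi$. They are isotropic and have the bases $e_i^\pm=(\pi\pm\varpi)e_i$. One has $\langle e_i^+,e_j^-\rangle\neq0$ exactly when $j=i^*$. At a point of $X$ all the $\F_j$ coincide. They have the form $U\oplus U'$, where $U\subset V^+$ has rank $s$ and $U'\subset V^-$ is its annihilator. Thus $X={\rm Gr}(s,V^+)$. It follows that $M_I$ is integral, flat and projective over $\O$, and that $\bar M_I$ is non-empty of pure dimension $rs$.

\subsection{Affine flag varieties}\label{flags}
Make the same definitions for the extension $k((u))/k((t))$ with $u^2=t$. Denote the resulting lattices by $\lambda_j$ and the group of unitary similitudes by $G$. Let $P_I$ be the stabilizer of the $\lambda_i$, $i\in I$, in the loop group $LG$, and put $\Fl_I=LG/P_I$. For $I=\{0,\ldots,m\}$ we drop the index $I$; in this case $P_I$ is an Iwahori subgroup $B$. Let $p_I:\Fl\to\Fl_I$ be the projection.

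The neutral component $P_I^0$ is a parahoric subgroup, and $P_I/P_I^0$ injects into $\pi_0(LG)$. So each connected component of $LG/P_I^0$ maps isomorphically onto a connected component of $\Fl_I$. On a connected component of $\Fl$, the map $p_I$ is therefore an \'etale locally trivial fibration whose fiber is the finite-dimensional flag variety $P_I^0/B$.

The standard bases identify $\Lambda_j\otimes_{\O_{F_0}}k$ with $\lambda_j/t\lambda_j$, and $\pi$ with $u$. Taking the inverse image of $\F_j$ in $\lambda_j$ defines a closed immersion
$$
M_I^{\rm naive}\otimes_\O k\hookrightarrow\Fl_I\ ,
$$
which we treat as an inclusion. The group scheme of similitudes of the chain $\{\Lambda_j\}$ is smooth ([RZ], Theorem 3.16 and the appendix to Chapter 3), so its action on $M_I^{\rm naive}$ preserves $M_I$. The group $B$ acts on the chain $\{\lambda_j/t\lambda_j\}$ through the special fiber of this group scheme. Hence $\bar M_I$ is stable under $B$.

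\subsection{The $\mu$-admissible set}\label{admissible}
Let $\ti W$ be the Iwahori--Weyl group of $G$ for the diagonal torus, and let $W_a\subset \ti W$ be the affine Weyl group. Write $\ell$ and $\leq$ for the length and the Bruhat order defined by $B$. The elements of $\ti W$ are represented by monomial matrices. The quotient $W_0$ of $\ti W$ by the translations is the group of permutations of $\{1,\ldots,n\}$ which commute with $i\mapsto i^*$.

A translation is determined by the vector $a\in\Z^n$ of $u$-adic valuations of the entries of a diagonal representative, and we denote it by $u^a$. Here $a_i+a_{i^*}$ does not depend on $i$, and every $a$ with $a_i+a_{i^*}=2$ for all $i$ occurs. The cocharacter $\mu=\mu_{r,s}$ defines the translation with $a=(2^{(s)},1^{(r-s)},0^{(s)})$. Its conjugacy class in $\ti W$ is
$$
\Theta=\{u^a\mid a\in\{0,1,2\}^n,\ \ a_i+a_{i^*}=2\text{ for all } i,\ \ \#\{i\mid a_i=0\}=s\}\ .
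$$
By definition, $\Adm(\mu)=\{w\in\ti W\mid w\leq\theta\text{ for some }\theta\in\Theta\}$.

By a Schubert variety in $\Fl_I$ we mean the reduced closure of a $B$-orbit. Those in $\Fl$ are the $S_w=\overline{BwB/B}$, $w\in\ti W$. We call a subset $\Sigma\subset\ti W$ {\it closed} if it is finite, lies in one coset of $W_a$, and contains with any element all smaller ones. For such a set let $S_\Sigma$ be the reduced union of the $S_w$, $w\in\Sigma$. The admissible loci are the reduced schemes
$$
\A(\mu)=S_{\Adm(\mu)}\ ,\qquad \A^I(\mu)=p_I(\A(\mu))\ .
$$

\subsection{Schubert varieties}
For a simple affine reflection $\sigma$ let $P_\sigma=B\cup B\sigma B$ be the corresponding parahoric subgroup. The projection $p_\sigma:\Fl\to LG/P_\sigma$ is a fibration with fiber $S_\sigma=P_\sigma/B\simeq{\bf P}^1$. Let $w=\tau\sigma_1\cdots\sigma_l$ be a reduced decomposition, with $\ell(\tau)=0$. Let $f_0:Y_0\to\Fl$ be the inclusion of the point $\tau$, and define inductively
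$$
Y_j=Y_{j-1}\times_{LG/P_{\sigma_j}}\Fl\ ,\qquad f_j={\rm pr}_2:Y_j\to\Fl\ .
$$
Then $f_l:Y_l\to S_w$ is the Demazure resolution. The following theorem applies since $G$ is tamely ramified and its derived group is simply connected.

\begin{thm}[{[PR1], Theorem 8.4 and Proposition 9.7}]\label{schubert}
\

a) Schubert varieties in $\Fl_I$ are normal and Frobenius split, and have rational singularities.

b) For the Demazure resolution one has $Rf_{l*}\O_{Y_l}=\O_{S_w}$.

c) The Schubert varieties contained in a given $S_w$ are compatibly Frobenius split.
\end{thm}

By c) and [BK], Proposition 1.2.1, the scheme-theoretic intersection of two finite reduced unions of Schubert varieties in $\Fl$ is reduced. The same then holds in $\Fl_I$, as one sees by pulling back along $p_I$. This is our only use of c).

\subsection{The torus}\label{torus}
Let $T\simeq{\bf G}_m^m$ be the split torus of matrices ${\rm diag}(x_1,\ldots,x_n)$ with $x_ix_{i^*}=1$, and with $x_{m+1}=1$ if $n$ is odd. We regard $x_1,\ldots,x_n$ as characters of $T$; they are pairwise distinct. Over $\O$ the torus $T$ acts on $M_I$. Over $k$ it is a subgroup of $B$, and the two actions agree on $\bar M_I$. The representatives of $\ti W$ normalize $T$ and act on it through $W_0$, with $w(x_i)=x_{w(i)}$.

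Each $B$-orbit in $\Fl_I$ is an affine space on which $T$ acts linearly through relative roots of $G$. These are non-trivial on $T$, so each orbit contains exactly one fixed point. The set of fixed points of $\Fl$ is therefore $\ti W$. That of $\Fl_I$ is $\ti W/W_I$, where $W_I\subset\ti W$ is the stabilizer of the $\lambda_i$, $i\in I$.

The group $P_{I_0}$ is the parahoric subgroup of a special vertex $o$ of the base alcove $C$. Hence $W_{I_0}$ is the stabilizer of $o$ in $W_a$, and it maps isomorphically onto $W_0$.

\section{Demazure operators; the class of the admissible locus}

\subsection{Localization}
Let $Q$ be the fraction field of the representation ring $\Z[X^*(T)]$. For a projective $T$-scheme $Y$ over a field, let $K(Y)$ be the Grothendieck group of $T$-equivariant coherent sheaves on $Y$, tensored over $\Z[X^*(T)]$ with $Q$. We write $[Y']$ for the class of the structure sheaf of a $T$-stable closed subscheme $Y'$. The direct image $f_*=\sum(-1)^iR^if_*$ and the flat pull-back are $Q$-linear.

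Suppose that $Y$ has finitely many fixed points, all of them rational. The localization theorem ([Th2], Th\'eor\`emes 2.1 and 3.5) states that {\it the classes of the fixed points form a $Q$-basis of $K(Y)$, and that for $Y$ smooth}
\begin{equation}\label{lefschetz}
[Y]=\sum_{y\in Y^T}\ \prod_\chi(1-\chi)^{-1}\cdot[y]\ ,
\end{equation}
{\it where $\chi$ runs through the weights of the cotangent space at $y$.}

Let $K(\Fl_I)$ be the direct limit of the $K(Y)$ over the $T$-stable projective closed subschemes $Y\subset\Fl_I$. It has the basis $\ti W/W_I$, and each $K(Y)$ injects into it. The map $p_{I*}$ sends the basis element $w$ to $wW_I$.

\begin{lemma}\label{positive}
Let $Y\subset\bar M_I$ be a $T$-stable closed subscheme with $[Y]=[\bar M_I]$ in $K(\Fl_I)$. Then $Y=\bar M_I$.
\end{lemma}

\begin{proof}
The ideal sheaf $\mathcal J$ of $Y$ has class zero in $K(\bar M_I)$. Let $\mathcal L$ be the ample equivariant line bundle on $\bar M_I$ given by the Pl\"ucker embedding. The equivariant Euler characteristic of $\mathcal J\otimes\mathcal L^d$ vanishes in $Q$ for all $d$. For $d\gg0$ it is the character of $H^0(\mathcal J\otimes\mathcal L^d)$, and this space generates $\mathcal J\otimes\mathcal L^d$. Hence $\mathcal J=0$.
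\end{proof}

\subsection{The twisted group algebra}
We give $\HH=K(\Fl)=\bigoplus_{w\in\ti W}Q\cdot w$ the multiplication
$$
(q\,w)\cdot(q'\,w')=q\,w(q')\ ww'\ .
$$
Translations act trivially on $T$, so they commute with $Q$. Left translation by a representative $\dot w$ of $w$ is an automorphism of $\Fl$ which twists the action of $T$ by $w$. By transport of structure,
\begin{equation}\label{transport}
[\dot wY]=w\cdot[Y]
\end{equation}
for every $T$-stable projective closed subscheme $Y\subset\Fl$.

Put $D_\sigma=[S_\sigma]$. If $\chi_\sigma$ is the cotangent weight of $S_\sigma$ at the point $1$, then (\ref{lefschetz}) gives
\begin{equation}\label{demazure}
D_\sigma=\frac1{1-\chi_\sigma}+\frac1{1-\chi_\sigma^{-1}}\,\sigma\ .
\end{equation}
The two coefficients are non-zero and have sum $1$. We have $\sigma D_\sigma=D_\sigma$ by (\ref{transport}), and hence $D_\sigma^2=D_\sigma$. If $\ell(\tau)=0$, then $\dot\tau$ normalizes $B$, so that $\chi_{\tau\sigma\tau^{-1}}=\tau(\chi_\sigma)$ and $\tau D_\sigma\tau^{-1}=D_{\tau\sigma\tau^{-1}}$.

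For every $\xi\in\HH$ we have $p_\sigma^*p_{\sigma*}\xi=\xi D_\sigma$. Indeed, both sides are $Q$-linear in $\xi$, and for $\xi=w$ both are the class of the fiber $\dot wS_\sigma$ of $p_\sigma$. By flat base change it follows that $f_{j*}[Y_j]=f_{j-1*}[Y_{j-1}]\cdot D_{\sigma_j}$. Theorem \ref{schubert} b) now yields Demazure's formula
\begin{equation}\label{product}
[S_w]=\tau D_{\sigma_1}\cdots D_{\sigma_l}
\end{equation}
for every reduced decomposition $w=\tau\sigma_1\cdots\sigma_l$.

\subsection{Unions of Schubert varieties}

\begin{lemma}\label{unions}
Let $\Sigma\subset\ti W$ be closed. For every simple affine reflection $\sigma$ and every $I$,
$$
[S_\Sigma]\,D_\sigma=[S_{\Sigma\cup\Sigma\sigma}]\ ,\qquad
D_\sigma\,[S_\Sigma]=[S_{\Sigma\cup\sigma\Sigma}]\ ,\qquad
p_{I*}[S_\Sigma]=[p_I(S_\Sigma)]\ .
$$
\end{lemma}

\begin{proof}
First let $\Sigma=\{v\mid v\leq w\}$. By the subword property,
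\begin{equation}\label{subword}
\begin{aligned}
\Sigma\cup\Sigma\sigma&=\{v\mid v\leq\max(w,w\sigma)\}\ ,\\
\Sigma\cup\sigma\Sigma&=\{v\mid v\leq\max(w,\sigma w)\}\ .
\end{aligned}
\end{equation}
If $w\sigma>w$, the first identity follows at once from (\ref{product}). If $w\sigma<w$, choose a reduced decomposition of $w$ ending in $\sigma$ and use $D_\sigma^2=D_\sigma$. The second identity is proved in the same way, after moving $\tau$ to the right in (\ref{product}).

Consider the third identity. If $\sigma\in W_I$, then $p_{I*}(\xi D_\sigma)=p_{I*}\xi$ for all $\xi$, since the coefficients in (\ref{demazure}) have sum $1$. So neither side changes when $w$ is replaced by $w\sigma>w$. We may therefore assume that $w$ is the longest element in its coset under the standard parabolic subgroup $W_I\cap W_a$. Then $S_w\to p_I(S_w)$ is a fibration with fiber $P_I^0/B$. Hence $Rp_{I*}\O_{S_w}=\O_{p_I(S_w)}$, as required.

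In general we use induction on the cardinality of $\Sigma$, the empty set being trivial. If $\Sigma$ has more than one maximal element, write $\Sigma=\Sigma_1\cup\Sigma_2$ with two smaller closed sets. For $T$-stable closed subschemes $Y,Y'$, the Mayer--Vietoris sequence gives
\begin{equation}\label{MV}
[Y\cup Y']=[Y]+[Y']-[Y\cap Y']\ .
\end{equation}
If $Y$ and $Y'$ are reduced unions of Schubert varieties, so is $Y\cap Y'$, by Theorem \ref{schubert} c). The three operations
$$
\Sigma\mapsto\Sigma\cup\Sigma\sigma\ ,\qquad\Sigma\mapsto\Sigma\cup\sigma\Sigma\ ,\qquad\Sigma\mapsto p_I(S_\Sigma)
$$
preserve unions. They also preserve intersections of closed sets in a given coset of $W_a$. Indeed, a left or right coset of a standard parabolic subgroup meets a closed set if and only if its shortest element belongs to that set. Thus (\ref{MV}) applies to both sides of each identity. It reduces the assertion for $\Sigma$ to the assertions for $\Sigma_1$, $\Sigma_2$ and $\Sigma_1\cap\Sigma_2$.
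\end{proof}

\begin{prop}\label{classA}
The class $[\A(\mu)]$ commutes with all $D_\sigma$, and $p_{I*}[\A(\mu)]=[\A^I(\mu)]$ for every $I$.
\end{prop}

\begin{proof}
Let $\Sigma=\Adm(\mu)$. By (\ref{subword}), the set $\Sigma\cup\Sigma\sigma$ is the Bruhat closure of $\Theta\cup\Theta\sigma$, and $\Sigma\cup\sigma\Sigma$ is the Bruhat closure of $\Theta\cup\sigma\Theta$. But $\Theta\sigma=\sigma\Theta$, since $\Theta$ is a conjugacy class. Now apply Lemma \ref{unions}.
\end{proof}

\subsection{Descent to a vertex}

\begin{lemma}\label{prefix}
For every $w\in\ti W$ there is $y\in W_a$ such that $\ell(wy)=\ell(w)+\ell(y)$ and such that $wy$ is the shortest element of $wyW_{I_0}$.
\end{lemma}

\begin{proof}
For each wall separating $C$ from $wC$, choose an affine function which vanishes on the wall and is positive on $wC$. Let $\Omega$ be the part of the apartment where all these functions are positive. For $x\in C$, each of them tends to $+\infty$ along the ray from $x$ through $wx$. So $\Omega$ contains arbitrarily large balls. It therefore contains a point $wy\cdot o$ with $y\in W_a$. Since $W_{I_0}$ fixes $o$, we may take $wy$ to be shortest in its coset. The alcove $wyC$ has a vertex in $\Omega$, hence lies in $\Omega$. Thus no wall separating $C$ from $wC$ also separates $wC$ from $wyC$. This means that $\ell(wy)=\ell(w)+\ell(y)$.
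\end{proof}

\begin{prop}\label{injective}
Let $\xi\in\HH$ commute with all $D_\sigma$. If $p_{I_0*}\xi=0$, then $\xi=0$.
\end{prop}

\begin{proof}
The kernel of $p_{I_0*}$ consists of the elements whose coefficients have sum zero on every coset $vW_{I_0}$. This is a left ideal of $\HH$.

Suppose that $\xi\neq0$. Let $w$ have maximal length among the elements occurring in $\xi$, and choose $y$ as in Lemma \ref{prefix}. By (\ref{product}) we have $\xi\,[S_y]=[S_y]\,\xi$, so this element lies in the kernel.

On the other hand, by (\ref{demazure}) and (\ref{product}), the class $[S_y]$ is a non-zero multiple of $y$ plus a combination of shorter elements. Hence all elements occurring in $\xi\,[S_y]$ have length at most $\ell(w)+\ell(y)=\ell(wy)$, and only the product of the terms $w$ and $y$ contributes to $wy$. So $wy$ occurs in $\xi\,[S_y]$. The other elements of $wyW_{I_0}$ are longer and do not occur. The sum of the coefficients on this coset is therefore not zero, a contradiction.
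\end{proof}

\section{Fixed points of the generic fiber; the class of the special fiber}

\subsection{Specialization of the fixed points}
The torus $T$ acts on $e_i^+$ through $x_i$. Its fixed points on $X={\rm Gr}(s,V^+)$ are therefore the coordinate subspaces. They are indexed by the subsets $A\subset\{1,\ldots,n\}$ with $s$ elements, and correspond to
$$
\F_A={\rm span}_L\big(\{e_i^+\mid i\in A\}\cup\{e_i^-\mid i^*\notin A\}\big)\ \subset\ V\otimes_{F_0}L\ .
$$
Let $1_A$ be the characteristic function of $A$. Define a translation by
$$
\theta_A=u^a\ ,\qquad a_i=1-1_A(i)+1_A(i^*)\ .
$$

\begin{lemma}\label{fixed}
The point $\F_A\in M_I(L)=M_I(\O)$ reduces to the point $\theta_AW_I$ of $\Fl_I$.
\end{lemma}

\begin{proof}
The subspace $\F_A$ is the direct sum of its intersections with the planes $Fe_i\otimes_{F_0}L$, and the $i$-th intersection has dimension $2-a_i$. The lattice $\Lambda_j\otimes_{\O_{F_0}}\O$ decomposes along the same planes. Hence the reduction of $\F_A\cap(\Lambda_j\otimes_{\O_{F_0}}\O)$ is a direct sum of $u$-stable subspaces of dimension $2-a_i$ in the summands $k[u]/(u^2)$ of $\lambda_j/t\lambda_j$. The only such subspace is the one generated by $u^{a_i}$. So the reduction is $\theta_A\lambda_j/t\lambda_j$.
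\end{proof}

\begin{prop}\label{contain}
One has $\A^I(\mu)\subset\bar M_I$.
\end{prop}

\begin{proof}
An element $u^a\in\Theta$ equals $\theta_A$ for $A=\{i\mid a_i=0\}$. So $\bar M_I$ contains the image of $\Theta$. Being closed and $B$-stable, it contains $p_I(S_\theta)$ for every $\theta\in\Theta$.
\end{proof}

The fixed points used in this proof are those with $A\cap A^*=\emptyset$. They are the points written down in [PR2], \S 3.4. In the next step all fixed points are needed.

\subsection{Specialization of the fixed point formula}
The cotangent weights of $X$ at $\F_A$ are the $x_i/x_j$ with $i\in A$ and $j\notin A$. Put
$$
c_A=\prod_{i\in A,\ j\notin A}(1-x_i/x_j)^{-1}\ \in Q\ .
$$

\begin{prop}\label{classM}
For every $I$,
\begin{equation}\label{formulaM}
[\bar M_I]=\sum\nolimits_Ac_A\cdot\theta_AW_I\qquad\text{in }K(\Fl_I)\ .
\end{equation}
In particular $p_{I*}[\bar M]=[\bar M_I]$, and $[\bar M]$ lies in the center of $\HH$.
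\end{prop}

\begin{proof}
We use the usual specialization map. To an equivariant coherent sheaf $\mathcal E$ on $M_I$ associate
$$
[{\rm coker}(\varpi\mid\mathcal E)]-[\ker(\varpi\mid\mathcal E)]\ \in K(\bar M_I)\ .
$$
This is additive by the snake lemma, and it vanishes on sheaves killed by $\varpi$. The equivariant Grothendieck group of $X$ is the quotient of that of $M_I$ by the classes of such sheaves ([Th1], Theorem 2.7). We obtain a $Q$-linear map $K(X)\to K(\bar M_I)$. If $Y\subset M_I$ is a $T$-stable closed subscheme which is flat over $\O$, this map sends $[Y\otimes L]$ to $[Y\otimes k]$.

By (\ref{lefschetz}) we have $[X]=\sum_Ac_A[\F_A]$. Take for $Y$ the scheme $M_I$ and the sections of Lemma \ref{fixed}. We obtain (\ref{formulaM}), and with it the equality $p_{I*}[\bar M]=[\bar M_I]$.

The element $[\bar M]=\sum_Ac_A\theta_A$ of $\HH$ commutes with $Q$, because the $\theta_A$ are translations. It commutes with every $w\in\ti W$, because $w(c_A)=c_{w(A)}$ and $w\theta_Aw^{-1}=\theta_{w(A)}$.
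\end{proof}

\section{Special parahorics}

In this section $I=I_0$. We prove Theorem \ref{thmB}.

\subsection{The rank strata}
If $n$ is odd, put $\Lambda=\Lambda_0$, $b(x,y)=\langle x,y\rangle$ and $\epsilon=1$. If $n$ is even, put $\Lambda=\Lambda_m$, $b(x,y)=\langle\pi x,y\rangle$ and $\epsilon=-1$. Let $\lambda$ be $\lambda_0$, resp.~$\lambda_m$. In both cases $b$ is a perfect form on $\Lambda$, with
$$
b(y,x)=-\epsilon\,b(x,y)\ ,\qquad b(\pi x,y)=-b(x,\pi y)\ .
$$
The scheme $M_I$ is a closed subscheme of the scheme of $\pi$-stable subbundles $\F$ of $\Lambda\otimes\O_S$ which are their own orthogonal complement for $b$.

Write $\Lambda\otimes_{\O_{F_0}}k=N\oplus\pi N$, where $N$ is the $k$-span of the $n$ standard generators of $\Lambda$ from \S\ref{models}. Both summands are isotropic for $b$. Hence $\beta(x,y)=b(\pi x,y)$ is a perfect form on $N$. It satisfies $\beta(y,x)=\epsilon\,\beta(x,y)$, and
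\begin{equation}\label{form}
b(x+\pi x',\,y+\pi y')=\beta(x',y)-\epsilon\,\beta(y',x)\ ,\qquad x,x',y,y'\in N\ .
\end{equation}

Let $Z$ be the $k$-scheme of $\pi$-stable subbundles $\F=\F^\perp$ of $N\oplus\pi N$. For $0\leq h\leq m$, let $Z_h\subset Z$ be the locally closed subscheme on which $\wedge^{h+1}(\pi\mid\F)=0$ and $\wedge^h(\pi\mid\F)$ vanishes nowhere. Equivalently, $\pi\F$ is a subbundle of $\F$ of rank $h$.

\begin{lemma}\label{strata}
The scheme $Z_h$ is smooth and irreducible of dimension $h(n-h)$.
\end{lemma}

\begin{proof}
Let $\F$ be a point of $Z_h$ with values in a $k$-algebra $R$, and let $U$ be its projection to $N_R$. Since $\pi\F=\pi U$, the module $U$ is a subbundle of rank $h$. From $\F=\F^\perp$ and (\ref{form}) we get $\F\cap\pi N_R=\pi U^\perp$, where $U^\perp$ is taken for $\beta$. So $\F$ is given by the graph of a homomorphism $U\to N_R/U^\perp=U^\vee$, that is, by the bilinear form
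$$
\gamma(x,y)=\beta(x',y)\ ,\qquad x,y\in U\ ,\quad x+\pi x'\in\F\ .
$$
Conversely, any subbundle $U$ of rank $h$ with a bilinear form $\gamma$ defines in this way a subbundle $\F$ of rank $n$ with $\pi\F=\pi U$. It is $\pi$-stable if and only if $U\subset U^\perp$. By (\ref{form}) it is isotropic if and only if $\gamma(x,y)=\epsilon\,\gamma(y,x)$.

Therefore $Z_h$ is a vector bundle of rank $h(h+\epsilon)/2$ over the Grassmannian of isotropic $h$-dimensional subspaces of $(N,\beta)$. This Grassmannian is smooth of dimension $h(n-h)-h(h+\epsilon)/2$. It is irreducible because $\beta$ is either symmetric of odd rank or alternating.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
On the generic fiber, the endomorphism $\pi+\varpi$ of $\F$ has rank $s$. By flatness, $\wedge^{s+1}(\pi+\varpi\mid\F)$ vanishes on all of $M_I$; this is the wedge condition of [P]. Hence $\wedge^{s+1}(\pi\mid\F)=0$ on $\bar M_I$.

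The open subscheme of $\bar M_I$ where $\wedge^s(\pi\mid\F)$ does not vanish is thus a closed subscheme of $Z_s$. Its complement lies in the union of the $Z_h$ with $h<s$, which has dimension less than $rs$ since $s\leq n/2$. As $\bar M_I$ has pure dimension $rs$, this open subscheme is dense and of dimension $rs$. By Lemma \ref{strata} it is all of $Z_s$. We have shown that $Z_s$ is a dense open subscheme of $\bar M_I$.

In particular $(\bar M_I)_{\rm red}$ is irreducible. Being $B$-stable, it is a Schubert variety. The group $B$ preserves the rank of $\pi$ on $\F$, so the dense orbit lies in $Z_s$. Since $W_I$ maps onto $W_0$, the fixed point of this orbit is $u^aW_I$ for a translation $u^a$. It corresponds to $\F=u^a\lambda/t\lambda$, so $a\in\{0,1,2\}^n$. As $\dim\F=n$, the constant $a_i+a_{i^*}$ equals $2$. The rank $s$ of $\pi$ on $\F$ is the number of $i$ with $a_i=0$. Hence $u^a\in\Theta$, and Proposition \ref{contain} gives
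$$
(\bar M_I)_{\rm red}=p_I(S_{u^a})=\A^I(\mu)\ .
$$

It remains to see that $\bar M_I$ is reduced. This is Hironaka's lemma, whose proof we recall. Let $\nu:M'\to M_I$ be the normalization. It is finite, since $\O$ is excellent. It is an isomorphism over the open set $X\cup Z_s$, which is smooth over $\O$. The special fiber $\bar M'$ has pure dimension $rs$, so $\nu^{-1}(Z_s)$ is dense in it. It has no embedded points, because $M'$ is normal. Hence $\bar M'$ is integral, and $\bar M'\to(\bar M_I)_{\rm red}$ is finite and birational. The target is normal by Theorem \ref{schubert} a), so this map is an isomorphism. Thus $\O_{M_I}\to\nu_*\O_{M'}$ is surjective modulo $\varpi$. By Nakayama's lemma it is surjective. So $\nu$ is an isomorphism, and $\bar M_I=\bar M'$ is reduced.\qed

\section{The structure of local models}

\subsection{Proof of Theorem \ref{thmA}}
Consider the element
$$
\xi=[\bar M]-[\A(\mu)]\ \in\HH\ .
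$$
By Propositions \ref{classA} and \ref{classM} it commutes with all $D_\sigma$, and
\begin{equation}\label{difference}
p_{I*}\xi=[\bar M_I]-[\A^I(\mu)]\qquad\text{for every }I\ .
\end{equation}
For $I=I_0$ the right hand side vanishes by Theorem \ref{thmB}. Proposition \ref{injective} shows that $\xi=0$. Now (\ref{difference}) gives $[\bar M_I]=[\A^I(\mu)]$ for every $I$. Since $\A^I(\mu)\subset\bar M_I$ by Proposition \ref{contain}, Lemma \ref{positive} shows that the two schemes are equal.

In particular $\bar M_I$ is reduced and its irreducible components are Schubert varieties. The remaining assertions follow from Theorem \ref{schubert} a).\qed

\begin{Remark}
The argument also applies if $k$ has characteristic $0$, with the references to Frobenius splitting omitted. The other assertions of Theorem \ref{schubert} a), b) are proved in [PR1] in this case too. The reducedness of intersections of unions of Schubert varieties follows from the case of large $p$ by spreading out, as in [BK], \S 1.6.
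\end{Remark}

\subsection{The case of Picard surfaces}
The identity $\xi=0$ can be checked by hand for $(r,s)=(2,1)$. Write $(x_1,x_2,x_3)=(x,1,x^{-1})$. The three fixed points of $X={\bf P}^2$ give
\begin{equation}\label{picard}
[\bar M]=\frac{u^{(0,1,2)}}{(1-x)(1-x^2)}+\frac{u^{(1,1,1)}}{(1-x)(1-x^{-1})}+\frac{u^{(2,1,0)}}{(1-x^{-1})(1-x^{-2})}\ .
\end{equation}
There are two simple affine reflections $\sigma,\sigma'$, with $\chi_\sigma=x$ and $\chi_{\sigma'}=x^{-2}$. Both act on $Q$ by $x\mapsto x^{-1}$, and $\sigma\sigma'=u^{(1,0,-1)}$. With $\tau=u^{(1,1,1)}$, the admissible locus is the union of the surfaces $S_{\tau\sigma\sigma'}$ and $S_{\tau\sigma'\sigma}$. They meet along the curves $S_{\tau\sigma}$ and $S_{\tau\sigma'}$, which in turn meet in the point $\tau$. By (\ref{product}) and (\ref{MV}),
$$
[\A(\mu)]=\tau\,(D_\sigma D_{\sigma'}+D_{\sigma'}D_\sigma-D_\sigma-D_{\sigma'}+1)\ .
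$$
On substituting (\ref{demazure}), the terms in $\tau\sigma$ and $\tau\sigma'$ cancel, and what remains is (\ref{picard}).

\end{document}
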